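\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\GSp{{\rm GSp}}
\def\GSpin{{\rm GSpin}}
\def\U{{\rm U}}
\def\Sym{{\rm Sym}}
\def\As{{\rm As}}
\def\Ad{{\rm Ad}}
\def\Ind{{\rm Ind}}
\def\Res{{\rm Res}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\autc{{\rm Aut}(\C)}
\def\sg{{}^{\sigma}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Arithmeticity of periods over arbitrary number fields]{Arithmeticity of Shalika, Galois and Whittaker periods over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

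Let $F$ be a number field with adele ring $\A$, and let $H\subset G$ be algebraic groups over $F$, with $G$ connected and reductive. A cuspidal automorphic representation $\pi$ of $G(\A)$ is distinguished by an automorphic character $\chi$ of $H(\A)$ if the period
\begin{equation}\label{eq:period}
\phi\ \longmapsto\ \int_{[H]}\phi(h)\,\chi(h)^{-1}\,dh
\end{equation}
is nonzero on $\pi$. Here $[H]$ is $H(F)\backslash H(\A)$, taken modulo the center where necessary. If $\pi$ is cohomological and $\sigma\in\autc$, then $\sg\pi_f=\pi_f\otimes_{\C,\sigma}\C$ is again the finite part of an automorphic representation. Gan and Raghuram \cite{GR} proposed the principle, which they named \emph{arithmeticity}, that distinction survives this operation.

The example that motivated them is the Shalika period on $\GL_{2n}$. They proved its arithmeticity for totally real $F$ \cite[Theorem 5.3]{GR} and predicted it for every $F$ \cite[Remark 5.6]{GR}. Their proof reads off the answer at a real place, where a cohomological parameter cannot be both symplectic and orthogonal for the same similitude character. Castellano, Chen, Darshan and Raghuram \cite{CCDR} extended the theorem to all fields with a real place. Over a totally imaginary field the local parameters may be both symplectic and orthogonal at every place, so a global argument is needed. The closest work is that of Clozel, Kret and Ta\"ibi \cite{CKT}. They treat conjugates of self-dual and conjugate self-dual representations over any number field, using the cohomology of classical groups and the endoscopic classification \cite{Ar,Mok}. This corresponds to $\eta=1$ in (1) below, and to $\eta\in\{1,\omega_{E/F}\}$ in (2).

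We prove the following, for an arbitrary number field $F$ and every $\sigma\in\autc$.
\begin{enumerate}
\item For every Hecke character $\eta$, a cohomological cuspidal representation $\Pi$ of $\GL_{2n}(\A)$ with an $(\eta,\psi)$-Shalika model has a conjugate $\sg\Pi$ with a $(\sg\eta,\psi)$-Shalika model. This is the prediction of Gan and Raghuram in full. See Theorem~\ref{thm:main}.
\smallskip
\item For every quadratic extension $E/F$ and every $\eta$, the $(\GL_N/F,\eta)$-periods on $\GL_N/E$ are arithmetic. In \cite[Theorem 6.3]{GR} this is shown for $\eta\in\{1,\omega_{E/F}\}$ under one of three further hypotheses. See Theorem~\ref{thm:main} again.
\smallskip
\item Whittaker periods are arithmetic for $\SO(2n+1)$ and $\U(2n+1)$, which \cite[Theorem 10.1]{GR} shows in the totally real and CM cases. For $\Sp(2n)$ and $\U(2n)$ they are arithmetic after an explicit correction by the cyclotomic character. See Theorem~\ref{thm:whit}.
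\smallskip
\item The correction cannot be omitted: arithmeticity is \emph{false} for Whittaker periods on $\Sp(4)/\Q$. This settles the question left open for symplectic groups in \cite[Remark 10.2]{GR}. See Theorem~\ref{thm:counter}.
\end{enumerate}

To prove (1) and (2) we descend a twist of $\Pi$ to a classical group, and conjugate the descent in the cohomology of a central extension of that group. The outcome is cuspidal and generic at each finite place, but it is not known to be globally generic. Theorem~\ref{thm:sign} shows that its transfer nevertheless has the expected symmetry type. For this we compute an intertwining operator at $s=0$ in two ways. An Eisenstein series in two variables forces it to be $-1$. Local Whittaker functionals show that it is $(-1)^d$, where $d=1$ for the expected type and $d=2$ for the other.

This proof does not use the endoscopic classification, whose last missing ingredient has recently been announced in \cite{HD}. That classification could replace Theorem~\ref{thm:sign} in Section~\ref{sec:main}. We appeal to it only for the group $\U(2n+1)$ in (3). We do not treat even orthogonal groups, nor the periods of \cite[Sections 7 and 8]{GR}, which are governed by central $L$-values.

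\section{Preliminaries}

Throughout, $E$ is either $F$ or a quadratic extension of $F$, and $c$ generates ${\rm Gal}(E/F)$. We write $\omega=\omega_{E/F}$, $E_v=E\otimes_FF_v$, and $|\cdot|$ for the absolute value of $E$. For a representation $\tau$ of $\GL_m(\A_E)$ or $\GL_m(E_v)$ we put $\tau^*=(\tau^c)^\vee$. For a Hecke character $\eta$ of $F$ we put $\eta_E=\eta\circ{\rm N}_{E/F}$. The letter $S$ denotes a sufficiently large finite set of places of $F$. Let $\psi$ be the standard character of $F\backslash\A$. Fix $\sigma\in\autc$, and let $t\in\widehat\Z^\times$ be its image under the cyclotomic character. Thus $\sigma(\psi_v(x))=\psi_v(tx)$ for finite $v$.

\subsection{Cohomological representations}
We use this term as in \cite[Section 2]{GR}. Let $\Pi$ be a cuspidal representation of $\GL_N(\A_E)$. At an archimedean place, write the restriction of its parameter to $\C^\times$ as
\begin{equation}\label{eq:ab}
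\textstyle\bigoplus_{i=1}^N z^{a_i}\bar z^{\,b_i}.
\end{equation}
The multisets $\{a_i\}$ and $\{b_i\}$ are the infinitesimal characters of $\Pi$ at the embeddings which induce that place. The representation $\Pi$ is cohomological if and only if each such multiset consists of $N$ distinct elements of $\frac{N-1}2+\Z$.

\begin{thm}\label{thm:clozel}
{\rm (i) (Clozel \cite[Th\'eor\`eme 3.13, Lemme 4.9]{Cl})} If $\Pi$ is cohomological and cuspidal, then $a_i+b_i$ is an integer independent of $i$ and of the place. Moreover $\sg\Pi_f$ is the finite part of a cohomological cuspidal representation $\sg\Pi$.

{\rm (ii) (\cite[Proposition 2.4]{GR})} If $\pi$ is a cohomological cuspidal representation of a connected reductive group, then $\sg\pi_f$ is the finite part of a cohomological representation in the discrete spectrum (modulo the center).

In both cases, the new infinitesimal character at an embedding $\iota$ is the old one at $\sigma^{-1}\iota$.
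\end{thm}

\subsection{Symmetry types}
Suppose that $\Pi$ is cuspidal and that $\omega_\Pi^2\eta_E^{-N}$ is unitary. Then $L^S(s,\Pi\times\Pi^c\otimes\eta_E^{-1})$ equals
\begin{equation}\label{eq:fact}
\begin{cases}
L^S(s,\Pi,\wedge^2\otimes\eta^{-1})\,L^S(s,\Pi,\Sym^2\otimes\eta^{-1})&\text{if }E=F,\\
L^S(s,\Pi,\As\otimes\eta^{-1})\,L^S(s,\Pi,\As\otimes\eta^{-1}\omega)&\text{if }E\ne F,
\end{cases}
\end{equation}
where $\As$ is the representation ${\rm Asai}^+$. These factors are meromorphic and do not vanish at $s=1$ \cite{Sh81,Sh97}. By \cite{JS81}, exactly one of the two has a pole at $s=1$ if $\Pi\cong\Pi^*\otimes\eta_E$, and the pole is simple. Otherwise neither has a pole there. For $R\in\{\wedge^2,\Sym^2,\As\}$ we say that $\Pi$ is \emph{of type $(R,\eta)$} if $\Pi\cong\Pi^*\otimes\eta_E$ and $L^S(s,\Pi,R\otimes\eta^{-1})$ has a pole at $s=1$.

\subsection{Classical groups}
From now on $G$ is one of the following quasi-split groups. It is unitary exactly when $E\neq F$.
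\[
\begin{array}{c|ccc}
G&\SO(2n+1)&\Sp(2n)&\U(N)\\ \hline
N&2n&2n+1&N\\
R_G&\wedge^2&\Sym^2&\As\otimes\omega^{N-1}\\
R'_G&\Sym^2&\wedge^2&\As\otimes\omega^{N}
\end{array}
\]
Parameters and infinitesimal characters for $G$ are viewed in $\GL_N/E$ through the standard transfer.

Let $G^{(m)}$ be the group of the same kind which has a standard maximal parabolic subgroup $P$ with Levi factor $\Res_{E/F}\GL_m\times G$. In every case $\delta_P=|\det|^{N+m}$. We fix compatible pinnings, so that $\psi$ defines generic characters and Weyl elements have preferred representatives. Let $w$ represent the nontrivial element of the relative Weyl group of $P$. Conjugation by $w$ preserves the pinning of the Levi factor. It is trivial on $G$, and on $\GL_m$ it is the pinned automorphism $\theta$ with $\tau\circ\theta\cong\tau^*$.

Put $I(s,\tau\otimes\pi)=\Ind_P(\tau|\cdot|^s\otimes\pi)$, realized on a space independent of $s$. At a place $v$, let $M_v(s)$ be the standard intertwining operator attached to $w$. If $\tau$ and $\pi$ are irreducible and $\psi_v$-generic, the Jacquet integral $\Lambda_v(s)$ is a Whittaker functional on $I(s,\tau\otimes\pi)$ which is entire in $s$ and nowhere zero. Shahidi's local coefficient is defined by
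\begin{equation}\label{eq:lc}
\Lambda_v(s)=C(s,\tau\otimes\pi)\,\Lambda_v(-s)\circ M_v(s),
\end{equation}
both Jacquet integrals being formed with the same functional on the space of $\tau\otimes\pi$. Suppressing additive characters, we have by \cite[Theorem 3.5]{Sh90}
\begin{equation}\label{eq:sh}
C(s,\tau\otimes\pi)=\lambda_v\,\gamma(s,\tau\times\pi^\vee)\,\gamma(2s,\tau,R'_G).
\end{equation}
Here the constants $\lambda_v$ are almost all $1$ and have product $1$. The $\gamma$-factors are multiplicative, agree with the Artin factors at archimedean places, and satisfy the global functional equations. The local coefficient $C(s,\tau\otimes\Pi)$ for $\GL_m\times\GL_N\subset\GL_{m+N}$ is the Rankin--Selberg factor $\gamma(s,\tau\times\Pi^\vee)$, up to a constant depending only on the central characters \cite{Sh84}.

Let $v$ be finite, and let $\pi$ be an irreducible $\psi_v$-generic representation of $G(F_v)$. We call an irreducible generic representation $\Pi$ of $\GL_N(E_v)$ a \emph{transfer} of $\pi$ if
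\begin{itemize}
\item $\gamma(s,\tau\times\pi^\vee)=\gamma(s,\tau\times\Pi^\vee)$ for all $m$ and all irreducible generic $\tau$;
\item $\omega_\Pi=1$ if $E=F$, and $\omega_\Pi(z)=\omega_\pi(z/z^c)$ if $E\neq F$.
\end{itemize}
The next theorem combines the work of Cogdell, Kim, Piatetski-Shapiro and Shahidi \cite{CKPSS,CPSS}, Kim and Krishnamurthy \cite{KK1,KK2}, and Ginzburg, Rallis and Soudry \cite{GRS}.

\begin{thm}\label{thm:descent}
Consider isobaric representations $\Pi=\boxplus_i\Pi_i$ of $\GL_N(\A_E)$ in which the $\Pi_i$ are distinct, cuspidal and isomorphic to $\Pi_i^*$, and each $L^S(s,\Pi_i,R_G)$ has a pole at $s=1$. For $G=\Sp(2n)$ require also that $\omega_\Pi=1$.

Every globally $\psi$-generic cuspidal representation $\pi$ of $G(\A)$ determines such a $\Pi$, for which $\Pi_v$ is a transfer of $\pi_v$ at each finite place, and the parameters match at the archimedean places and at almost all finite places. Every such $\Pi$ arises from some such $\pi$.
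\end{thm}

\section{Galois conjugates of transfers}

Let $d(x)$ be the element of the adjoint torus that acts by $x$ on every simple root space. If $v$ is finite and $\pi$ is $\psi_v$-generic, then so is
\[
\pi^{\sigma}:=\sg\pi\circ\Ad(d(t))^{-1}.
\]
For $\SO(2n+1)$ the automorphism $\Ad(d(t))$ is inner. For $\U(N)$ it is conjugation by a similitude with factor $t^{N-1}$, so it is inner if $N$ is odd or if $t$ is a norm from $E_v$. In these cases $\pi^\sigma\cong\sg\pi$.

We also need twists. For $G=\SO(2n+1)$, let $\xi$ be a character of $F_v^\times$ with $\xi^2=1$, and let $\xi_G$ be its composite with the spinor norm. For $G=\U(N)$, let $\xi$ be a character of $E_v^\times/F_v^\times$, and put $\xi_G(g)=\xi(y)$ when $\det g=y/y^c$.

\begin{lemma}\label{lem:local}
Let $v$ be finite and let $\Pi$ be a transfer of $\pi$. Then $\sg\Pi$ is a transfer of $\pi^\sigma$, and $\Pi\otimes\xi$ is a transfer of $\pi\otimes\xi_G$. Both operations also respect the matching of parameters of principal series.
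\end{lemma}

\begin{proof}
Let $\epsilon$ be the quadratic character $x\mapsto\sigma(|x|^{1/2})/|x|^{1/2}$. Both on $G$ and on $\GL_N$, conjugation by $\sigma$ takes a principal series with parameter $\bigoplus\mu_i$ to one with parameter $\bigoplus(\sigma\circ\mu_i)\epsilon^{N-1}$. This is read off from the modulus characters, as in \cite[Lemma 9.2]{GR}. Twisting multiplies each $\mu_i$ by $\xi$. This proves the last assertion.

Choose irreducible principal series $\pi^\circ$ and $\Pi^\circ$ with matching parameters and with $\omega_{\pi^\circ}=\omega_\pi$. Then $\omega_{\Pi^\circ}=\omega_\Pi$, and $\Pi^\circ$ is a transfer of $\pi^\circ$ by multiplicativity. By \eqref{eq:sh}, the equality of $\gamma$-factors for $\pi$ and $\Pi$ is equivalent to
\begin{equation}\label{eq:ratio}
\frac{C(s,\tau\otimes\pi)}{C(s,\tau\otimes\pi^\circ)}=\frac{C(s,\tau\otimes\Pi)}{C(s,\tau\otimes\Pi^\circ)}\qquad\text{for all }\tau .
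\end{equation}
These ratios are independent of the Haar measures, which we may take to be $\Q$-valued. They do not change if the inducing data are twisted by a character of the ambient group. Since $\xi_{G^{(m)}}$ restricts to $(\xi\circ\det)\otimes\xi_G$ on the Levi factor, the assertion on twists follows.

Now apply $\sigma$ to the coefficients of \eqref{eq:ratio}, an identity of rational functions of $q_v^{-s}$. A Jacquet integral is a finite sum. An intertwining integral is a Laurent series in $q_v^{-s}$ whose coefficients are finite sums. So $\sigma$ carries \eqref{eq:lc} to the same relation for the conjugate induced representations and the character $x\mapsto\psi_v(tx)$. Because of the modulus characters, $\tau\otimes\pi$ is replaced by $\tau'\otimes\sg\pi$, where $\tau'=\sg\tau\otimes\epsilon^{N+m}$. Likewise $\tau\otimes\Pi$ is replaced by the twist of $\tau'\otimes\sg\Pi$ by $\epsilon^m\circ\det$.

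Conjugation by $d(t)$ in the ambient groups restores the character $\psi_v$. It replaces $\sg\pi$ by $\pi^\sigma$, is inner on the general linear factors, and changes $w$ by a central element of the Levi factor. The last change has no effect on the ratios, since numerator and denominator have the same central character. We obtain \eqref{eq:ratio} for $\tau'$, $\pi^\sigma$ and $\sg\Pi$, with the reference pair $(\pi^\circ)^\sigma$, $\sg\Pi^\circ$. This pair has matching parameters and $\tau'$ is arbitrary, so the lemma follows.
\end{proof}

The next lemma is a variant of Clozel's argument for $\GL_N$ in \cite{Cl}; see also \cite[Section 2]{CKT}.

\begin{lemma}\label{lem:cusp}
Let $\pi$ lie in the discrete spectrum of $G(\A)$. Suppose that its parameters agree almost everywhere with those of an isobaric sum of unitary cuspidal representations. Suppose also that at some archimedean place its infinitesimal character, written as in \eqref{eq:ab}, satisfies ${\rm Re}(a_i+b_j)\in\Z$ for all $i,j$. Then $\pi$ is cuspidal.
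\end{lemma}

\begin{proof}
If not, $\pi$ is a subquotient of a representation induced from a cuspidal datum $\tau_1|\cdot|^{e_1}\otimes\dots\otimes\tau_l|\cdot|^{e_l}\otimes\pi_0$, with $l\geq1$, the $\tau_i$ unitary, and $e_1<0$ \cite[I.4.11]{MW}. Since $\tau_1$ is Hermitian, there are $i,j$ with $a_i-e_1=-\overline{(b_j-e_1)}$. Hence $2e_1\in\Z$, and so $e_1\le-\frac12$. The Satake parameters of $\tau_1$ have determinants of absolute value $1$. Therefore, at almost every place of $E$, some Satake eigenvalue of $\pi$ has absolute value at least $q^{1/2}$. This contradicts the bound of Jacquet and Shalika \cite{JS81}.
\end{proof}

\section{Eisenstein series and the symmetry type of a transfer}

In this section $\pi$ is a cuspidal representation of $G(\A)$, not assumed globally generic. We suppose that its parameters agree almost everywhere with those of a cuspidal representation $\Pi$ of $\GL_N(\A_E)$. Then $\Pi\cong\Pi^*$, so $\Pi$ is unitary.

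Let $\tau$ be a unitary cuspidal representation of $\GL_m(\A_E)$. On vectors unramified outside $S$, the global intertwining operator on $I(s,\tau\otimes\pi)$ is $m^S(s)\bigotimes_{v\in S}M_v(s)$, where
\begin{equation}\label{eq:gk}
m^S(s)=\frac{L^S(s,\tau\times\Pi^\vee)\,L^S(2s,\tau,R'_G)}{L^S(1+s,\tau\times\Pi^\vee)\,L^S(1+2s,\tau,R'_G)} .
\end{equation}
The Euler products here converge absolutely when their argument has real part at least $2$, by the bounds of \cite{LRS}. We use three standard facts.
\begin{itemize}
\item[(E1)] For a maximal parabolic subgroup and unitary cuspidal data, the intertwining operator is holomorphic on ${\rm Re}(s)=0$. Its poles in ${\rm Re}(s)>0$ are simple, and the residues of the Eisenstein series there are square-integrable. In the case of $I(s,\tau\otimes\pi)$, such poles occur only if $\tau^*\cong\tau|\cdot|^{ir}$ for some real $r$ \cite[IV.3.11--12]{MW}.
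\item[(E2)] Eisenstein series built from square-integrable automorphic forms are holomorphic on the unitary axis \cite[VI.2.1]{MW}.
\item[(E3)] A local standard intertwining operator has no zeros as a function of $s$. One sees this on sections with compact support in the open Bruhat cell.
\end{itemize}

Now take $\tau=\Pi$. The map $\phi\mapsto\phi\circ\theta$ preserves the space of $\Pi$ and its global Whittaker functional. So it is the product of the isomorphisms $\Pi_v\circ\theta\cong\Pi_v$ that preserve the local Whittaker functionals. We absorb these into the $M_v(s)$, which leaves \eqref{eq:lc} valid. The global operator $M(s)$ then maps $I(s,\Pi\otimes\pi)$ to $I(-s,\Pi\otimes\pi)$, and $M(0)^2=1$.

\begin{prop}\label{prop:minus}
We have $M(0)=-1$ on the whole of $I(0,\Pi\otimes\pi)$.
\end{prop}

\begin{proof}
We work on $G^{(2N)}$ with the representations induced from
\[
\Pi|\cdot|^x\otimes\Pi|\cdot|^y\otimes\pi ,
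\]
all realized on one space $V$. The relative Weyl group has order $8$. It is generated by $a:(x,y)\mapsto(y,x)$ and $b:(x,y)\mapsto(x,-y)$. The corresponding intertwining operators on $V$ have the form $A(x-y)$ and $B(y)$, where $A$ is induced from $\GL_{2N}$ and $B(y)$ is induced from $M(y)$. By (E1), $A$ and $B$ have at most simple poles at $1$. Let $A_1$ and $B_1$ be the residues.

For $f\in V$, let $\mathcal E(x)$ be the residue along $y=1$ of the Eisenstein series of $f$. Let $Q$ be the standard parabolic subgroup with Levi factor $\Res_{E/F}\GL_N\times G^{(N)}$. By induction in stages, $\mathcal E(x)$ is an Eisenstein series for $Q$, built from $\Pi$ and from square-integrable residues on $G^{(N)}$. By (E2) it is holomorphic at $x=0$.

For general $x$, only the Weyl elements $b$, $ab$, $bab$ and $abab$ contribute to the residue of the constant term along $y=1$. So the constant term of $\mathcal E(x)$ is the sum of four terms:
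\[
\begin{array}{r|l}
\text{vector}&\text{exponent}\\ \hline
B_1f&(x,-1)\\
A(x+1)B_1f&(-1,x)\\
B(x)A(x+1)B_1f&(-1,-x)\\
A(x-1)B(x)A(x+1)B_1f&(-x,-1).
\end{array}
\]
At $x=0$ the two middle terms have exponent $(-1,0)$, and the two outer terms have exponent $(0,-1)$. Exponential polynomials with different exponents are linearly independent, so the sum of the middle terms is itself holomorphic at $x=0$. Taking its residue gives
\begin{equation}\label{eq:cancel}
(1+B(0))\,A_1B_1=0 .
\end{equation}

Let $D(x)=A(x)B(x)A(x)$ be the operator attached to $aba$ at the point $(x,0)$. It commutes with $B(0)$, because $abab=baba$. Its coefficient of $(x-1)^{-3}$ is $A_1B_1A_1$. By \eqref{eq:cancel}, on the subspace where $B(0)=1$ the operator $D(x)$ has a pole of order at most $2$ at $x=1$.

Suppose that $M(0)\neq-1$. Since $I(0,\Pi\otimes\pi)$ is unitary and admissible, it has an irreducible subrepresentation $T\cong\bigotimes_v T_v$ on which $M(0)=1$. Then $B(0)=1$ on the subspace $\Ind_Q(\Pi|\cdot|^x\otimes T)$ of $V$. On this subspace $D(x)$ is the standard intertwining integral over the unipotent radical of $Q$. It is therefore a product of local operators, and the places outside $S$ contribute
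\[
m^S(x)\left(\frac{L^S(x,\Pi\times\Pi^\vee)}{L^S(1+x,\Pi\times\Pi^\vee)}\right)^{2}.
\]
By \eqref{eq:gk} this has a triple pole at $x=1$, and by (E3) the places in $S$ cannot lower the order. This is a contradiction.
\end{proof}

We now compute $M(0)$ in a second way. The use of Whittaker functionals to find such a sign goes back to Keys and Shahidi \cite{KS}. The twisting device in Step 1 is due to Kim \cite{Ki}.

\begin{thm}\label{thm:sign}
In the situation of this section, assume in addition that $F$ is totally imaginary and that
\begin{enumerate}
\item[(i)] at each finite place, $\pi_v$ is $\psi_v$-generic and $\Pi_v$ is a transfer of $\pi_v$;
\item[(ii)] at each archimedean place, $\Pi_v$ is tempered and has the same infinitesimal character as $\pi_v$.
\end{enumerate}
Then $L^S(s,\Pi,R_G)$ has a pole at $s=1$.
\end{thm}

\begin{proof}
For $v\in S$ define the normalized operator
\[
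\mathcal N_v(s)=\lambda_v\,\gamma(s,\Pi_v\times\Pi_v^\vee)\,\gamma(2s,\Pi_v,R'_G)\,M_v(s).
\]
If $v$ is finite, then (i), \eqref{eq:lc} and \eqref{eq:sh} give
\begin{equation}\label{eq:fin}
\Lambda_v(-s)\circ\mathcal N_v(s)=\Lambda_v(s).
\end{equation}

Let $v$ be archimedean, so that $G(F_v)$ is a complex group. We do not know that $\pi_v$ is generic, and we work with lowest $K$-types instead. For the facts on complex groups used here, see \cite{Du}. Embed $\pi_v$ in a principal series $I(\mu)$ so that it contains the lowest $K$-type. Let $\tau$ be a unitary principal series of $\GL_m(E_v)$. Then $I(s,\tau\otimes\pi_v)$ is a subrepresentation of the principal series $I(s,\tau\otimes I(\mu))$. By Frobenius reciprocity it contains the lowest $K$-type, which has multiplicity one.

Composing the inducing character with the coroots in the radical of $P$ gives characters $\xi_\alpha|\cdot|^{j_\alpha s}$ of $\C^\times$. The $\xi_\alpha$ are the constituents of the parameters $\tau\otimes\mu^\vee$ (with $j_\alpha=1$) and $R'_G(\tau)$ (with $j_\alpha=2$). For $\xi=z^a\bar z^{\,b}$ put $x(\xi)=\frac12(a+b+|a-b|)$, so that $L(s,\xi)=\Gamma_\C(s+x(\xi))$. Factor $M_v(s)$ into rank one operators. On the lowest $K$-type each of them reduces to an integral $\int_\C(1+z\bar z)^{-1-x}\,dz$, which is a constant times $1/x$. So $M_v(s)$ acts there by
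\begin{equation}\label{eq:lkt}
c_0\prod_\alpha\frac1{j_\alpha s+x(\xi_\alpha)},
\end{equation}
where $c_0\ne0$ depends on $\mu$ only through its restriction to the compact torus.

\smallskip
\emph{Step 1: each character $\mu_i$ in the parameter $\mu$ has $|\mu_i|=|\cdot|^{e}$ with $-1<e<1$.}
The set of these exponents, taken over the places of $E$ above $v$, is symmetric about $0$. So suppose that $e\ge1$ for some $\mu_i$, at a place $u$ above $v$. Choose a unitary Hecke character $\tau$ of $E$ such that $\tau_u=\mu_i$ on the unit circle and $\tau\tau^c$ is ramified at some finite place. This is possible because we may allow any ramification at auxiliary places.

There is an $s_0$ with $\tau_u|\cdot|^{s_0}=\mu_i$, and ${\rm Re}(s_0)=e$. The function \eqref{eq:lkt} has a pole at $s_0$. The factor \eqref{eq:gk} has no zero in ${\rm Re}(s)\ge1$ \cite{JS76,JS81}. By (E3), the global intertwining operator for $\tau\otimes\pi$ has a pole at $s_0$. This contradicts (E1).

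\smallskip
\emph{Step 2: on the lowest $K$-type, $\mathcal N_v(s)$ tends to $1$ as $s\to0$.}
Here $\tau=\Pi_v$. By the reflection formula for $\Gamma$,
\[
\gamma(s,z^a\bar z^{\,b})=(\pm i)^{a-b}\,\Gamma_\C(1-s-b)/\Gamma_\C(s+a)
\]
for either sign of $a-b$, where $\pm$ depends only on the additive character. So a product of such factors depends only on the multisets of the $a$'s and of the $b$'s. By (ii), $\gamma(s,\Pi_v\times\Pi_v^\vee)=\gamma(s,\Pi_v\times\mu^\vee)$. Hence $\mathcal N_v(s)$ is the restriction of the operator
\[
\mathcal N(s,\mu)=\lambda_v\prod_\alpha\gamma(j_\alpha s,\xi_\alpha)\cdot M_v(s)\quad\text{on } I(s,\Pi_v\otimes I(\mu)).
\]
By \eqref{eq:lkt}, this acts on the lowest $K$-type by
\[
c_1\prod_\alpha\frac{L(1-j_\alpha s,\xi_\alpha^{-1})}{L(1+j_\alpha s,\xi_\alpha)},
\]
where $c_1\neq0$ does not change if $\mu$ is replaced by $\mu/|\mu|$. By Step 1 and the temperedness of $\Pi_v$, every $L(1,\xi_\alpha^{\pm1})$ is finite. The multiset $\{\xi_\alpha\}$ is stable under inversion, since $\Pi_v\cong\Pi_v^*$. So the limit at $s=0$ is $c_1$.

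To find $c_1$ we replace $\mu$ by $\mu/|\mu|$. The principal series at $s=0$ is then unitary, hence irreducible. So the leading Laurent coefficient of $\mathcal N(s,\mu)$ at $0$ is a scalar, and the lowest $K$-type shows that $\mathcal N(0,\mu)=c_1$. Now $I(\mu)$ is generic, so \eqref{eq:lc} and \eqref{eq:sh} apply and give $\Lambda_v(0)=c_1\Lambda_v(0)$. Thus $c_1=1$.

\smallskip
\emph{Step 3: the global sign.}
Put
\[
\Phi(s)=L^S(1+s,\Pi\times\Pi^\vee)\,L^S(1+2s,\Pi,R'_G).
\]
It has a pole at $s=0$ of order $d$, where $d=2$ if $L^S(s,\Pi,R_G')$ has a pole at $s=1$, and $d=1$ otherwise. Both $L$-functions are unchanged by $\Pi\mapsto\Pi^\vee$. Their functional equations, together with \eqref{eq:gk} and $\prod_v\lambda_v=1$, give
\[
M(s)=\frac{\Phi(-s)}{\Phi(s)}\bigotimes_{v\in S}\mathcal N_v(s)
\]
on vectors unramified outside $S$.

For finite $v\in S$ choose $f_v$ with $\Lambda_v(0)f_v\neq0$. For archimedean $v$ choose $f_v$ in the lowest $K$-type, and a linear form $\ell_v$ with $\ell_v(f_v)\neq0$. Let $f$ be the product of these vectors and the spherical ones, and let $\ell(s)$ be the product of the $\Lambda_v(s)$ and the $\ell_v$. Apply $\ell(-s)$ to $M(s)f$ and let $s\to0$. By \eqref{eq:fin} and Step 2,
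\[
\ell(0)\bigl(M(0)f\bigr)=(-1)^d\,\ell(0)(f)\neq0 .
\]
Proposition~\ref{prop:minus} now forces $d=1$. So $L^S(s,\Pi,R'_G)$ has no pole at $s=1$, and by \eqref{eq:fact} the function $L^S(s,\Pi,R_G)$ has one.
\end{proof}

\section{Arithmeticity of Shalika models and of $\GL(N)/F$-periods}\label{sec:main}

Let $\Pi$ be a cuspidal representation of $\GL_N(\A_E)$ and let $\eta$ be a Hecke character of $F$. We consider two instances of \eqref{eq:period}.
\begin{itemize}
\item[(S)] Here $E=F$, $N=2n$ and $\omega_\Pi=\eta^n$. The group $H$ consists of the matrices
$\left(\begin{smallmatrix}h&0\\0&h\end{smallmatrix}\right)\left(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\right)$ with blocks of size $n$, and the character is $\eta(\det h)\psi({\rm tr}\,X)$. When the period is nonzero, $\Pi$ is said to have an $(\eta,\psi)$-Shalika model.
\item[(U)] Here $E\neq F$ and $\omega_\Pi|_{\A^\times}=\eta^N$. The group $H$ is $\GL_N/F$, and the character is $\eta\circ\det$.
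\end{itemize}
The following criterion is due to Jacquet and Shalika \cite{JS90} and to Flicker \cite{Fl}; see \cite[Theorems 5.1 and 6.1]{GR}. In case (U) one reduces to $\eta=1$ by twisting with an extension of $\eta$ to $\A_E^\times/E^\times$.

\begin{thm}\label{thm:crit}
The period is nonzero on $\Pi$ if and only if $\Pi$ is of type $(\wedge^2,\eta)$ in case {\rm(S)}, and of type $(\As,\eta)$ in case {\rm(U)}.
\end{thm}

We can now prove the main theorem.

\begin{thm}[Arithmeticity of Shalika and Galois periods]\label{thm:main}
Let $F$ be any number field, and let $E$ be $F$ or any quadratic extension of $F$. Let $\Pi$ be a cohomological cuspidal representation of $\GL_N(\A_E)$, with $N$ even if $E=F$. If $\Pi$ is of type $(R,\eta)$, then $\eta$ is algebraic, and $\sg\Pi$ is of type $(R,\sg\eta)$ for every $\sigma\in\autc$. In particular:
\begin{enumerate}
\item[(i)] if $\Pi$ has an $(\eta,\psi)$-Shalika model, then $\sg\Pi$ has a $(\sg\eta,\psi)$-Shalika model;
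\item[(ii)] if $\Pi$ is distinguished by $(\GL_N(\A),\eta)$, then $\sg\Pi$ is distinguished by $(\GL_N(\A),\sg\eta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Pi\cong\Pi^*\otimes\eta_E$, each archimedean parameter of $\eta_E$ is, on $\C^\times$, a product of two characters as in \eqref{eq:ab}. By Theorem~\ref{thm:clozel}(i) it has the form $z^p\bar z^{\,q}$ with $p,q\in\Z$ and $p+q$ even. So $\eta$ is algebraic, and if $E=F$ then $\eta_v(-1)=1$ at every complex place. Strong multiplicity one gives $\sg\Pi\cong(\sg\Pi)^*\otimes(\sg\eta)_E$, so the same statements hold for $\sg\eta$.

By \eqref{eq:fact}, the assertion for $R=\Sym^2$ follows from the assertion for $\wedge^2$ and $\sigma^{-1}$. There remain $R=\wedge^2$, which we call case (S), and $R=\As$, which we call case (U).

\smallskip
\emph{Step 1: a quadratic base change.}
By weak approximation there is a totally imaginary quadratic extension $F'/F$ with the following properties.
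\begin{itemize}
\item In case (S), no finite place $v$ with $\eta_v(-1)=-1$ splits in $F'$.
\item In case (U), $F'\otimes_FF_v\cong E_v$ at each finite place $v$ which ramifies in $E$.
\item It ramifies at some finite place where $E/F$ and $\Pi$ are unramified.
\end{itemize}
By the last condition, $E'=E\otimes_FF'$ is a field, and neither $\Pi$ nor $\sg\Pi$ is isomorphic to its twist by $\omega_{E'/E}$. So the base changes $\Pi_{E'}$ and $(\sg\Pi)_{E'}$ are cuspidal and cohomological \cite{AC}. Comparing Satake parameters gives $\sg(\Pi_{E'})=(\sg\Pi)_{E'}$. With $\eta'=\eta\circ{\rm N}_{F'/F}$ we have
\[
L^S(s,\Pi_{E'},R\otimes\eta'^{-1})=L^S(s,\Pi,R\otimes\eta^{-1})\,L^S(s,\Pi,R\otimes\eta^{-1}\omega_{F'/F}).
\]
The last factor is finite and nonzero at $s=1$, because $\Pi\not\cong\Pi^*\otimes\eta_E\,\omega_{E'/E}$. The same holds for $\sg\Pi$. So it suffices to prove the theorem over $F'$.

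We may thus assume that $F$ is totally imaginary, that $\eta_v(-1)=\sg\eta_v(-1)=1$ for all $v$ in case (S), and that $E/F$ is everywhere unramified in case (U).

\smallskip
\emph{Step 2: descent.}
Let $G=\SO(2n+1)$ in case (S), and $G=\U(N)$ in case (U). Choose Hecke characters $\chi,\chi'$ of $E$ with
\[
\begin{array}{lll}
\chi^2=\eta,&\chi'^2=\sg\eta&\text{in case (S)},\\
\chi|_{\A^\times}=\eta\,\omega^{N-1},&\chi'|_{\A^\times}=\sg\eta\,\omega^{N-1}&\text{in case (U)}.
\end{array}
\]
The square roots exist for the following reason. An element of $F$ which is a square everywhere locally is a square. So the kernel of squaring on $\A^\times/F^\times$ is the image of $\prod_v\{\pm1\}$, and $\eta$ and $\sg\eta$ are trivial on it. The characters $\chi$ and $\chi'$ need not be algebraic.

Put $\Pi_0=\Pi\otimes\chi^{-1}$ and $\Pi'=\sg\Pi\otimes\chi'^{-1}$. Both are fixed by $*$, hence unitary. By Theorem~\ref{thm:clozel}(i) they are tempered at the archimedean places, and their exponents satisfy ${\rm Re}(a_i+b_j)\in\Z$. By hypothesis $L^S(s,\Pi_0,R_G)$ has a pole at $s=1$, and we must prove the same for $\Pi'$. Theorem~\ref{thm:descent} provides a globally $\psi$-generic cuspidal representation $\pi_0$ of $G(\A)$ with transfer $\Pi_0$.

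\smallskip
\emph{Step 3: conjugation.}
In general $\pi_0$ is not cohomological. We repair this on a central extension, a device familiar from \cite{BG}. In case (S), let $\widetilde G=\GSpin(2n+1)$ with its spinor norm $\nu$. In case (U), let
\[
\widetilde G=\{(g,y)\in\U(N)\times\Res_{E/F}\Gm:\ \det g=y/y^c\},\qquad\nu(g,y)=y .
\]
In both cases $\widetilde G$ is a central extension of $G$ by $\Gm$. By Hilbert 90 it surjects onto $G$ on rational, local and adelic points. On the central $\Gm$, the map $\nu$ is $z\mapsto z^2$ in case (S) and the inclusion in case (U).

Consider the cuspidal representation $\widetilde\pi=\pi_0\otimes(\chi\circ\nu)$ of $\widetilde G(\A)$, and let $v$ be archimedean. In case (S), the parameter of $\widetilde\pi_v$ is that of $\Pi_v$, with values in $\GSp_{2n}(\C)$ and similitude character $\eta_v$. Its exponents are distinct elements of $\frac12+\Z$. So its infinitesimal character is regular, and differs from that of the trivial representation by an algebraic weight. In case (U), a place $u$ of $E$ above $v$ identifies $\widetilde G(F_v)$ with $\GL_N(\C)\times\C^\times$ through $(g,y)\mapsto(g_u,(y^c)_u)$. Under this identification $\widetilde\pi_v=\Pi_u\boxtimes\eta_v$.

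In both cases $\widetilde\pi_v$ is an irreducible principal series of a complex group with the infinitesimal character of an algebraic representation. Hence $\widetilde\pi$ is cohomological \cite[III.3.3]{BW}.

By Theorem~\ref{thm:clozel}(ii) there is a discrete representation $\widetilde\pi'$ with finite part $\sg\widetilde\pi_f$. Infinitesimal characters are permuted by the same rule on $\widetilde G$ and on $\GL_N$, so that of $\widetilde\pi'$ corresponds to that of $\sg\Pi$. The central $\Gm(\A)$ acts on $\widetilde\pi'$ by $\sg\eta$ in case (S) and by $\sg\eta\,\omega^{N-1}$ in case (U). Therefore
\[
\pi'=\widetilde\pi'\otimes(\chi'\circ\nu)^{-1}
\]
is a discrete representation of $G(\A)$, with the same infinitesimal character as $\Pi'$.

\smallskip
\emph{Step 4: conclusion.}
Let $v$ be finite, and put $\xi=(\sigma\circ\chi_v)/\chi'_v$. Then $\xi^2=1$ in case (S), and $\xi$ is trivial on $F_v^\times$ in case (U). We have
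\[
\pi'_v=\sg\pi_{0,v}\otimes\xi_G,\qquad\Pi'_v=\sg\Pi_{0,v}\otimes\xi .
\]
Moreover $\sg\pi_{0,v}\cong\pi_{0,v}^\sigma$. In case (U) this holds because $E_v/F_v$ is unramified, so that the unit $t$ is a norm. Thus $\pi'_v$ is $\psi_v$-generic. By Lemma~\ref{lem:local}, $\Pi'_v$ is a transfer of $\pi'_v$, and their parameters match for almost all $v$.

By Lemma~\ref{lem:cusp}, $\pi'$ is cuspidal. Theorem~\ref{thm:sign} now shows that $L^S(s,\Pi',R_G)$ has a pole at $s=1$, so $\sg\Pi$ is of type $(R,\sg\eta)$. Statements (i) and (ii) follow from Theorem~\ref{thm:crit}.
\end{proof}

\begin{rem}
Applying the theorem to $\sigma^{-1}$ gives the converse of each implication. The nonvanishing of these periods is thus a property of the whole $\autc$-orbit of $(\Pi,\eta)$.
\end{rem}

\section{Arithmeticity of Whittaker periods for classical groups}

\subsection{The corrected statement}
The rational points of the adjoint torus permute the generic automorphic characters transitively. So there is no loss in starting from the character defined by $\psi$.

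\begin{thm}\label{thm:whit}
Let $F$ be any number field, and let $G$ be $\SO(2n+1)$, $\Sp(2n)$, or the quasi-split $\U(N)$ attached to any quadratic extension. Let $\pi$ be a cohomological, globally $\psi$-generic cuspidal representation of $G(\A)$. Then for every $\sigma\in\autc$,
\[
\pi_f^\sigma=\sg\pi_f\circ\Ad(d(t))^{-1}
\]
is the finite part of a cohomological, globally $\psi$-generic cuspidal representation.
\end{thm}

\begin{proof}
Let $\Pi=\boxplus\,\Pi_i$ be the transfer of $\pi$, with $\Pi_i$ on $\GL_{n_i}$. At each embedding, its infinitesimal character consists of $N$ distinct elements of $\frac{N-1}2+\Z$. As in \cite[Section 9]{GR}, put $\Sigma_i=\Pi_i|\cdot|^{(n_i-N)/2}$, which is cohomological. Define
\[
\Pi'_i=\sg\Sigma_i\otimes|\cdot|^{(N-n_i)/2},\qquad\Pi'=\boxplus\,\Pi'_i .
\]
Then $\Pi'_v=\sg\Pi_v$ for finite $v$, and the $\Pi'_i$ are distinct and fixed by $*$.

The type of $\Sigma_i$ involves the character $|\cdot|_F^{n_i-N}$, multiplied by $\omega^{N-1}$ in the unitary case. This character is fixed by $\sigma$. So Theorem~\ref{thm:main} shows that each $L^S(s,\Pi'_i,R_G)$ has a pole at $s=1$. (If $E=F$ and $n_i$ is odd, then $G$ is symplectic, and the pole is automatic for self-dual representations \cite{JS90}.)

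By Theorem~\ref{thm:descent}, $\Pi'$ is the transfer of a globally $\psi$-generic cuspidal representation $\pi'$. Its archimedean component is unitary and has the infinitesimal character of an algebraic representation. It is therefore cohomological \cite{SR,VZ}.

Let $v$ be finite. By Lemma~\ref{lem:local}, $\pi'_v$ and $\pi_v^\sigma$ are $\psi_v$-generic and have the common transfer $\sg\Pi_v$. The local converse theorem says that two irreducible $\psi_v$-generic representations with the same central character and the same twisted $\gamma$-factors are isomorphic. It is proved in \cite{JiS} for $\SO(2n+1)$, in \cite{Zh} and \cite[Theorem 5.13]{Jo} for $\Sp(2n)$, in \cite{Mo} for $\U(2n)$, and in \cite{He} for $\GL_N$, which covers the split places of unitary groups.

For unitary groups the central characters agree by the definition of a transfer. For $\Sp(2n)$, the $\gamma$-factors determine the general linear part of the supercuspidal support, and the $\gamma$-factors of its symplectic part $\pi_0$ \cite[Section 5]{Jo}. Since $\omega_{\pi_0}(-1)=\gamma(\frac12,\pi_0)$ by \cite{La}, the central characters agree in this case too. Hence $\pi'_v\cong\pi_v^\sigma$.

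For $\U(2n+1)$ we finish as in \cite[Theorem 10.1]{GR}. By Theorem~\ref{thm:clozel}(ii), $\sg\pi_f\cong\pi_f^\sigma$ is the finite part of a discrete representation which is nearly equivalent to $\pi'$. So $\pi_v^\sigma$ and $\pi'_v$ both lie in the local packet of $\Pi'_v$ \cite{Mok}. That packet has at most one generic member \cite{At}.
\end{proof}

\begin{cor}
Suppose that $G$ is $\SO(2n+1)$ or $\U(2n+1)$, or that $G=\U(2n)$ and some real place of $F$ does not split in $E$. Then $\sg\pi_f$ itself is the finite part of a cohomological, globally generic cuspidal representation.
\end{cor}

\begin{proof}
In the first two cases $\pi_f^\sigma\cong\sg\pi_f$. In the third, class field theory gives $\A_f^\times=F^\times\,{\rm N}_{E/F}(\A_{E,f}^\times)$. So $t$ is the product of a norm and some $a\in F^\times$. Then $\sg\pi_f$ is the finite part of $\pi'\circ\Ad(d(a))$.
\end{proof}

\subsection{A counterexample for $\Sp(4)$}

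\begin{thm}\label{thm:counter}
Let $K$ be a real quadratic field. There is a cohomological, globally generic cuspidal representation $\pi$ of $\Sp_4(\A_\Q)$ with the following property. Whenever $\sigma\in\autc$ acts nontrivially on $K$, the conjugate $\sg\pi_f$ is the finite part of a cohomological cuspidal representation, but every Whittaker period vanishes on every cuspidal representation with this finite part.
\end{thm}

\begin{proof}
Let $\chi=\omega_{K/\Q}$. Let $\tau$ be a cuspidal representation of ${\rm PGL}_2(\A_K)$ generated by a Hilbert cusp form of weight $(2,4)$. It is not Galois invariant, so its automorphic induction $\Pi$ to $\GL_4/\Q$ is cuspidal, and $\Pi\cong\Pi\otimes\chi$ \cite{AC}. The function
\[
L^S(s,\Pi,\wedge^2)=\zeta_K^S(s)\,L^S(s,\tau,\As\otimes\chi)
\]
has a pole at $s=1$. So $\Pi$ is the transfer of a globally generic cuspidal representation $\widetilde\pi$ of $\SO(5)={\rm PGSp}_4$. Its infinitesimal character $\{\pm\frac12,\pm\frac32\}$ is that of the trivial representation. On ${\rm PGSp}_4$ the spinor norm is the similitude character ${\rm sim}$ modulo squares. So Lemma~\ref{lem:local} and the converse theorem \cite{JiS} give
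\[
\widetilde\pi_p\cong\widetilde\pi_p\otimes(\chi_p\circ{\rm sim})\quad\text{for every prime }p .
\]

Restrict the cusp forms in $\widetilde\pi$ to $\Sp_4(\A_\Q)$, and let $\pi$ be a globally $\psi$-generic irreducible summand of the resulting space. It is cohomological, and $\pi_p$ is a summand of $\widetilde\pi_p|_{\Sp_4}$. By Theorem~\ref{thm:clozel}(ii), $\sg\pi_f$ is the finite part of a discrete cohomological representation. That representation is cuspidal by Lemma~\ref{lem:cusp}, applied with the isobaric sum constructed in the proof of Theorem~\ref{thm:whit}.

For $x\in\Q_p^\times$ let $\psi_x$ be the generic character $\psi_p\circ\Ad(d(x))$, where $d(x)={\rm diag}(x^3,x^2,x,1)$ has similitude $x^3$. We claim that
\begin{equation}\label{eq:claim}
\pi_p\text{ is }\psi_x\text{-generic}\ \Longrightarrow\ \chi_p(x)=1 .
\end{equation}
Let $J$ be an involution of the space of $\widetilde\pi_p$ with $J\widetilde\pi_p(g)=\chi_p({\rm sim}\,g)\,\widetilde\pi_p(g)J$. It commutes with $\Sp_4(\Q_p)$, so $\pi_p$ embeds in an eigenspace of $J$, say with eigenvalue $\varepsilon$.

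By uniqueness of Whittaker models, the $\psi_x$-Whittaker functionals on $\widetilde\pi_p$ are the multiples of $\ell_x=\ell_1\circ\widetilde\pi_p(d(x))$. So the summand $\pi_p$ is $\psi_x$-generic exactly when $\ell_x$ is nonzero on it. This is the case for $x=1$, whence $\ell_1\circ J=\varepsilon\,\ell_1$. It follows that $\ell_x\circ J=\chi_p(x)\,\varepsilon\,\ell_x$. So $\ell_x$ vanishes on $\pi_p$ unless $\chi_p(x)=1$, which proves \eqref{eq:claim}.

Every generic automorphic character for $\Sp(4)$ is conjugate, under the rational points of the torus, to $\psi_a$ for some $a\in\Q^\times$. Suppose that a cuspidal representation with finite part $\sg\pi_f$ has a nonzero $\psi_a$-period. Then each $\sg\pi_p$ is $\psi_a$-generic, so $\pi_p$ is $\psi_{a/t_p}$-generic. By \eqref{eq:claim}, $\chi_p(t_p)=\chi_p(a)$ for all $p$. Since $K$ is real, $\chi_\infty$ is trivial, and so $\prod_p\chi_p(a)=1$. On the other hand $\prod_p\chi_p(t_p)=-1$, because $\sigma$ acts nontrivially on $K$. This is a contradiction.
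\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem{At} H. Atobe, \emph{On the uniqueness of generic representations in an $L$-packet}, IMRN (2017).

\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem{BG} K. Buzzard and T. Gee, \emph{The conjectural connections between automorphic representations and Galois representations}, LMS Lecture Note Ser. 414, 2014.

\bibitem{CCDR} G. Castellano, S.-Y. Chen, N. Darshan and A. Raghuram, \emph{Betti--Whittaker periods under duality: variations and applications}, arXiv:2607.17617.

\bibitem{Cl} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

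\bibitem{CKT} L. Clozel, A. Kret and O. Ta\"ibi, \emph{Invariance galoisienne des z\'eros centraux de fonctions $L$}, with an appendix by O. Ta\"ibi and J.-L. Waldspurger, arXiv:2602.09511.

\bibitem{CKPSS} J. Cogdell, H. Kim, I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004).

\bibitem{CPSS} J. Cogdell, I. Piatetski-Shapiro and F. Shahidi, \emph{Functoriality for the quasisplit classical groups}, Clay Math. Proc. 13, 2011.

\bibitem{Du} M. Duflo, \emph{Repr\'esentations irr\'eductibles des groupes semi-simples complexes}, Lecture Notes in Math. 497, 1975.

\bibitem{Fl} Y. Flicker, \emph{Twisted tensors and Euler products}, Bull. Soc. Math. France 116 (1988).

\bibitem{GR} W. T. Gan and A. Raghuram, \emph{Arithmeticity for periods of automorphic forms}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013; arXiv:1207.4641.

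\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{He} G. Henniart, \emph{Caract\'erisation de la correspondance de Langlands locale par les facteurs $\varepsilon$ de paires}, Invent. Math. 113 (1993).

\bibitem{JS76} H. Jacquet and J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).

\bibitem{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem{JS90} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions II, Academic Press, 1990.

\bibitem{JiS} D. Jiang and D. Soudry, \emph{The local converse theorem for $\SO(2n+1)$ and applications}, Ann. of Math. 157 (2003).

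\bibitem{Jo} Y. Jo, \emph{The local converse theorem for odd special orthogonal and symplectic groups in positive characteristic}, arXiv:2205.09004. (Section 5 also covers $p$-adic fields.)

\bibitem{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).

\bibitem{Ki} H. Kim, \emph{Langlands--Shahidi method and poles of automorphic $L$-functions II}, Israel J. Math. 117 (2000).

\bibitem{KK1} H. Kim and M. Krishnamurthy, \emph{Base change lift for odd unitary groups}, in Functional analysis VIII, Aarhus, 2004.

\bibitem{KK2} H. Kim and M. Krishnamurthy, \emph{Stable base change lift from unitary groups to $\GL_n$}, IMRP (2005).

\bibitem{La} E. Lapid, \emph{On the root number of representations of orthogonal type}, Compositio Math. 140 (2004).

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. 66, Part 2, 1999.

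\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. AMS 235 (2015).

\bibitem{Mo} K. Morimoto, \emph{On the irreducibility of global descents for even unitary groups and its applications}, Trans. AMS 370 (2018).

\bibitem{SR} S. Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. 96 (1999).

\bibitem{Sh81} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{Sh84} F. Shahidi, \emph{Fourier transforms of intertwining operators and Plancherel measures for $\GL(n)$}, Amer. J. Math. 106 (1984).

\bibitem{Sh90} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).

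\bibitem{Sh97} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997).

\bibitem{VZ} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem{Zh} Q. Zhang, \emph{A local converse theorem for $\Sp_{2r}$}, Math. Ann. 372 (2018).

\end{thebibliography}

\end{document}
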